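\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[The Lyapunov spectrum for large delays]
{The large delay limit of the Lyapunov spectrum of random delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lyapunov exponents $\lambda_1(\tau)\ge\lambda_2(\tau)\ge\cdots$ of scalar linear random delay differential equations as the delay $\tau$ tends to infinity through the integers. For coefficients that are independent and identically distributed on unit intervals, the rescaled spectrum $\tau\lambda_{\lceil\rho\tau\rceil}(\tau)$ is shown to converge to a nonrandom curve. The result covers positive feedback and, for constant damping, feedback of random sign with a log-concave law. When the instantaneous coefficient has negative mean, $\tau\lambda_1(\tau)$ converges to the upper edge of the curve. As an application, the sum of the positive exponents has a finite limit, and a single critical feedback strength separates stability for all large delays from instability with a Lyapunov dimension proportional to the delay.
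\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
This paper is concerned with the Lyapunov exponents $\lambda_1(\tau)\ge\lambda_2(\tau)\ge\cdots$ of the scalar linear random delay differential equation
\begin{equation}\label{eq}
z'(t)=a(t)\,z(t)+b(t)\,z(t-\tau)
\end{equation}
when the delay $\tau$ is large. We prove that the whole sequence of exponents, rescaled by $\tau$, has a limit, and that this remains true when the delayed feedback changes sign at random.
\par\smallskip
For a fixed delay the general theory is well developed. Mierczy\'nski and Shen~\cite{MiSh} constructed principal Floquet subspaces for cooperative random delay systems. Mierczy\'nski, Novo and Obaya~\cite{MNO1} introduced exponential separation of type~II and established it for~\eqref{eq} with $b\ge0$, a result extended to systems by Kryspin \emph{et al.}~\cite{KMNO}. The Oseledets decomposition was obtained in~\cite{MNO2}. Mallet-Paret and Nussbaum~\cite{MPN} showed that, if $b$ has a sign, every second exterior power of the solution operator preserves a cone. These results leave open how the exponents are distributed, and how many of them are positive.
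\par\smallskip
These questions go back to the computations of Farmer~\cite{Far} for the Mackey--Glass equation. He found that the exponents decrease like $1/\tau$, that the Lyapunov dimension grows linearly with $\tau$, and that the sum of the positive exponents levels off. Lepri \emph{et al.}~\cite{LGPA} and Giacomelli and Politi~\cite{GiPo} interpreted such findings by regarding $\tau$ as the length of a spatially extended system. One then expects $\tau\lambda_k(\tau)$ to depend asymptotically only on $k/\tau$, in line with the large volume limit of the Lyapunov spectrum proposed by Ruelle~\cite{Rue1}. Heiligenthal \emph{et al.}~\cite{Hei} distinguished \emph{weak chaos}, in which $\lambda_1$ is of order $1/\tau$, from \emph{strong chaos}, in which it is of order one. Linear equations with random coefficients serve in this literature as models of the linearization along a chaotic solution; see Paz\'o and L\'opez~\cite{PaLo}, J\"ungling \emph{et al.}~\cite{JDK} and the survey by Yanchuk and Giacomelli~\cite{YaGi}.
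\par\smallskip
The limit spectrum has been determined by Lichtner \emph{et al.}~\cite{LWY} for constant coefficients and by Sieber \emph{et al.}~\cite{SWLY} for periodic ones. Both works rest on a characteristic equation. Anikushin~\cite{Ani} gave upper bounds for the dimension that are asymptotically sharp in the delay. For other systems of growing size, Newman~\cite{New} computed the limit spectrum of products of isotropic random matrices, and Sinai~\cite{Sin} proposed letting the size tend to infinity before the time. We know of no published proof that the limit exists for a delay equation with random coefficients.
\par\smallskip
We take $\tau$ to be an integer, and the coefficients to be bounded, independent and identically distributed on the intervals $[j,j+1)$. Two cases are treated. In the first, $b$ is bounded below by a positive constant and the joint law of $a$ and $b$ is otherwise arbitrary. In the second, $a$ is constant and $b$ takes on each interval a constant value with a log-concave law, for instance the uniform law on $[-1,1]$. The second case imitates the linearized Mackey--Glass equation, and positivity is not available in it. In both cases we prove that there is a concave function $\Phi$ such that, as $\tau\to\infty$,
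\[
\sum_{k\le\rho\tau}\lambda_k(\tau)\to\Phi(\rho)\qquad\text{and}\qquad
\tau\lambda_{\lceil\rho\tau\rceil}(\tau)\to\Phi'(\rho)
\]
for $\rho>0$, the latter wherever $\Phi$ is differentiable. If $a$ has negative mean, no exponent separates from the bulk:
\[
\tau\lambda_1(\tau)\to\Phi'(0^+)\in\R\,.
\]
\par\smallskip
The proof expands the minors of the fundamental solution as integrals over nonintersecting paths on a cylinder of circumference $\tau$. The expansion is of the type of Karlin and McGregor~\cite{KaMc}, and it also underlies the positivity theorem of~\cite{MPN}. The configurations are those of the bead model of Boutillier~\cite{Bou}, and a single path is a semi-discrete polymer as in O'Connell and Yor~\cite{OCY}. As is usual in statistical mechanics, we look for superadditivity by placing small systems side by side inside a large one. Two difficulties arise. Paths with weights of different signs can cancel, and the paths leaving one small system must fit those entering the next, although the two systems are independent. The first difficulty is overcome by a change of variables which barely alters the law of $b$ but allows any prescribed set of boundary crossings to be isolated. The second is overcome by a concentration argument, which shows that one nonrandom set of crossings is almost optimal.
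\par\smallskip
The paper is organized as follows. Section~\ref{sec-prel} contains the assumptions and two lemmas on random polynomials. The expansion of the minors is derived in Section~\ref{sec-minors}, and the tools for cutting and gluing in Section~\ref{sec-cuts}. The existence of the limit spectrum, Theorem~\ref{thm:bulk}, is proved in Section~\ref{sec-limit}. Section~\ref{sec-top} treats the largest exponent (Theorem~\ref{thm:edge}), and Section~\ref{sec-appl} gives the consequences for stability, entropy and dimension.

\section{Preliminaries}\label{sec-prel}
\subsection{Lyapunov exponents}
The intervals $[j,j+1)$, $j\in\Z$, are called \emph{cells}. The restrictions of the pair $(a,b)$ to the cells, translated to $[0,1)$, are independent and identically distributed random elements of $L_1([0,1))^2$, and $|a|,|b|\le A$ for a constant $A\ge1$. We work on the product probability space and denote the shift by $j$ cells by $\theta_j$. Put
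\[
\bar a=\E\int_0^1a(t)\,dt\,.
\]

The delay $\tau\ge2$ is an integer. As in~\cite{MNO1}, let $X=\R\times L_2([-\tau,0],\R)$, here with its Hilbert norm, and let $U_\w(t)\in\mathcal L(X)$ be the solution operator of~\eqref{eq}. It is compact for $t\ge\tau$. The norm of $\wedge^mU_\w(t)$ is the product of the $m$ largest singular values of $U_\w(t)$. By Kingman's theorem the limit
\begin{equation}\label{defLambda}
\Lambda_m(\tau)=\lim_{N\to\infty}\frac1N\,\E\ln\n{\wedge^mU_\w(N\tau)}
\end{equation}
exists, and it is also the almost sure limit of the same expression without the expectation. We set $\Lambda_0=0$. The sequence $\Lambda_m(\tau)$ is concave in $m$, so that $\Lambda_m(\tau)/m$ is nonincreasing. It is finite by Lemma~\ref{lem:bounds} below. The \emph{Lyapunov exponents}, repeated according to multiplicity, are determined by
\[
\Lambda_m(\tau)=\tau\,\bigl(\lambda_1(\tau)+\dots+\lambda_m(\tau)\bigr)\,;
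\]
see~\cite{Rue2,MNO2}. Passing to the suspension of the shift gives a measurable linear skew-product semiflow in the sense of~\cite{MNO1} with the same exponents.

\subsection{Assumptions}
Throughout the paper one of the following two conditions is in force.
\par\smallskip
\noindent(\textbf{P}) (Positive feedback) $b\ge 1/A$.
\par\smallskip
\noindent(\textbf{S}) (Feedback of arbitrary sign) The coefficient $a$ is a nonrandom constant, and $b=\beta_j$ on $[j,j+1)$, where the random variables $\beta_j$ have a log-concave density supported in $[-A,A]$.
\par\smallskip
Under (P), $\lambda_1$ is the generalized principal Lyapunov exponent of~\cite{MNO1}.

We fix an arbitrary $\rho_0\ge1$ and consider $m\le\rho_0\tau$, unless something else is said. The positive constants $C$ and $c$, and the meaning of ``$\tau$ large'', depend only on $\rho_0$, $A$ and the law of the coefficients. The meaning of ``$N$ large'' may depend on all the other parameters.

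\subsection{Random polynomials}
The coefficients of the polynomials below belong to a real Banach space. The first lemma is a variant of Mahler's inequality between the coefficients and the roots of a polynomial.

\begin{lema}\label{lem:one}
Let $\xi$ be a random variable with $|\xi|\le2A$ and with a density bounded by $L\ge2$. If $P(x)=\sum_{j=0}^dc_jx^j$ is not zero and $d\ge1$, then
\[
\Bigl(\E\,\bigl|\ln\n{P(\xi)}-\ln\max_j\n{c_j}\bigr|^2\Bigr)^{1/2}\le Cd\ln L\,.
\]
In particular, $\E\ln\n{P(\xi)}\ge\ln\n{c_j}-Cd\ln L$ for each $j$.
\end{lema}
\begin{proof}
We have $\n{P(\xi)}\le(1+2A)^d\max_j\n{c_j}$. For the lower bound, apply a norming functional of the largest coefficient, so that $P$ may be assumed scalar. If $P(x)=c_*\prod_i(x-r_i)$, then $\max_j|c_j|\le2^d|c_*|\prod_i\max(1,|r_i|)$. Hence
\[
\ln|P(\xi)|-\ln\max_j|c_j|\ge-d\ln2-\sum_i\ln^+\frac{\max(1,|r_i|)}{|\xi-r_i|}\,.
\]
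A term of the sum with $|r_i|\ge4A$ is at most $\ln2$. Any other term has $L_2$ norm at most $C\ln L$, because $\PP(|\xi-r_i|<e^{-y})\le2Le^{-y}$.
\end{proof}

We say that an integrable random variable $u$ is \emph{$v$-concentrated} if $\E\,e^{t(u-\E u)}\le e^{vt^2}$ for all $t\ge0$. If $u_1,\dots,u_M$ are $v$-concentrated, Jensen's inequality gives
\begin{equation}\label{max}
\E\max_i(u_i-\E u_i)^+\le2\sqrt{v\ln(M+1)}\,.
\end{equation}
By the bounded differences inequality~\cite{McD}, a function of independent variables is $\sum_id_i^2$-concentrated if changing the $i$th variable changes it by at most $d_i$. The next lemma replaces this fact when the weights have no sign.

\begin{lema}\label{lem:conc}
Let $P$ be a nonzero polynomial in independent random vectors $\xi_1,\dots,\xi_r$ with log-concave densities, of degree at most $d_i\ge1$ in $\xi_i$. Then $\ln\n{P}$ is $C\sum_id_i^2$-concentrated, where $C$ is an absolute constant.
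\end{lema}
\begin{proof}
Let first $r=1$ and $Y=\n{P}^{1/d_1}$. The inequalities of Carbery and Wright~\cite[Theorems~7 and~8]{CaWr}, which hold for vector-valued polynomials, state that
\[
(\E Y^q)^{1/q}\le Cq\,\E Y\quad(q\ge1)\,,\qquad \PP(Y\le\alpha\,\E Y)\le C\alpha\quad(\alpha>0)\,,
\]
with an absolute constant. Thus $\zeta=\ln Y-\E\ln Y$ satisfies $\E e^{|\zeta|/2}\le C$, and $\E e^{q\zeta}\le(Cq)^q$ for $q\ge1$. The first bound and Taylor's formula give $\E e^{t\zeta}\le e^{Ct^2}$ for $0\le t\le1/4$, and the second gives it for $t\ge1/4$.

For general $r$, consider the martingale obtained by revealing $\xi_1,\dots,\xi_r$ in turn. By Jensen's inequality and the case $r=1$, the conditional moment generating function of its $i$th increment is at most $e^{Cd_i^2t^2}$ for $t\ge0$. Multiplying these bounds finishes the proof.
\end{proof}

\section{Minors of the fundamental solution}\label{sec-minors}
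Let $G(\cdot,p)$ be the solution of~\eqref{eq} on $[p,\infty)$ with $z(p)=1$ and $z=0$ on $[p-\tau,p)$. Fix $m\ge1$ and $N\ge2$. For subsets $p=\{p_1<\dots<p_m\}$ and $q=\{q_1<\dots<q_m\}$ of $(0,\tau)\setminus\Z$ put
\[
Z(p,q)=\det\bigl[G(N\tau+q_j,p_i)\bigr]_{i,j=1}^m\,.
\]
We regard $Z$ as an element of the Banach space of bounded functions of $(p,q)$, with the supremum norm. Under (S) it is a polynomial in the $\beta_j$ with coefficients in that space.

\begin{lema}\label{lem:minor}
For all $m$ and $\tau$ there holds $\Lambda_m(\tau)=\lim_{N\to\infty}N^{-1}\,\E\ln\n{Z}$.
\end{lema}
\begin{proof}
In this proof the constants depend on $m$ and $\tau$. For $t\ge\tau$, the solution with initial datum $u\in X$ equals $\int_{[0,\tau]}G(t,p)\,d\mu_u(p)$, where the measure $\mu_u$ has total variation at most $C\n{u}$. Each $v\in X$ acts on continuous histories as a measure of total variation at most $C\n{v}$. Since $G(N\tau+q,p)$ is continuous on $[0,\tau]^2$, the Cauchy--Binet formula gives
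\[
\bigl|\det\bigl[\langle U_\w((N+1)\tau)\,u_i,v_j\rangle\bigr]\bigr|\le C\n{Z}
\]
for unit vectors $u_i$ and $v_j$. Thus $\n{\wedge^mU_\w((N+1)\tau)}\le C\n{Z}$.

Conversely, $G(N\tau+q,p)=\langle U_{\theta_\tau\w}((N-1)\tau)\,u_p,v_q\rangle$. Here $u_p$ is the state of $G(\cdot,p)$ at time $\tau$, and $v_q$ represents the value of a solution at time $N\tau+q$ in terms of its state at time $N\tau$. Both are bounded, so that $\n{Z}\le C\n{\wedge^mU_{\theta_\tau\w}((N-1)\tau)}$. It remains to use~\eqref{defLambda}.
\end{proof}

The interval $[n\tau,(n+1)\tau)$ is called \emph{layer} $n$, and the time $n\tau+s$ is said to have \emph{position} $s$ in it.

\begin{defi}\label{def:conf}
A \emph{configuration} from $p$ to $q$ consists of a vector $\eps\in\{0,1\}^N$, called its \emph{seam}, and finite sets $u^1,\dots,u^N\subset(0,\tau)$ with the following property. If $u^0=p$, $u^{N+1}=q$ and $\eps_0=\eps_{N+1}=0$, then the functions
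\[
\eta_n(s)=\eps_n+\#\bigl(u^n\cap(0,s]\bigr)-\#\bigl(u^{n+1}\cap(0,s]\bigr)\,,\qquad 0\le n\le N,\quad 0\le s\le\tau\,,
\]
take only the values $0$ and $1$, and $\eta_n(\tau)=\eps_{n+1}$. With $|\eps|=\sum_n\eps_n$, the \emph{weight} of the configuration is
\[
\wt=(-1)^{(m-1)|\eps|}\prod_{n=1}^N\prod_{u\in u^n}b(n\tau+u)\;\exp\Bigl(\sum_{n=0}^N\int_0^\tau a(n\tau+s)\,\eta_n(s)\,ds\Bigr)\,.
\]
\end{defi}
Necessarily $\#u^n=m-\eps_n$. A configuration describes $m$ nonintersecting paths, each of which either waits or jumps forward in time by $\tau$. The function $\eta_n$ tells whether a path is waiting in layer $n$, and $u^n$ is the set of positions of the jumps into that layer. We integrate over configurations by summing over $\eps$ and using Lebesgue measure for the ordered points of each $u^n$. The resulting measure is called \emph{volume}.

Two identities follow at once from the definition. If $I=(j,j')$ has integer endpoints and $D_n(I)=\#(u^n\cap I)$, then
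\begin{equation}\label{cons1}
D_{n+1}(I)=D_n(I)+\eta_n(j)-\eta_n(j')\,.
\end{equation}
Moreover, $\sum_n\eta_n(s)=|\eps|+\#(p\cap(0,s])-\#(q\cap(0,s])$, so that
\begin{equation}\label{cons2}
\Bigl|\sum_{n=0}^N\eta_n(s)-|\eps|\Bigr|\le m\qquad\text{for } 0\le s\le\tau\,.
\end{equation}

\begin{prop}\label{prop:exp}
$Z(p,q)$ is the integral of the weight over the configurations from $p$ to $q$.
\end{prop}
\begin{proof}
Put $e_n(s,u)=\exp\int_u^sa(n\tau+r)\,dr$ if $u\le s$, and $e_n(s,u)=0$ otherwise. For increasing tuples $(u_i)$ and $(s_j)$, the determinant $\det[e_n(s_j,u_i)]$ equals $\prod_je_n(s_j,u_j)$ if
\[
u_1\le s_1<u_2\le s_2<\dots<u_m\le s_m\,,
\]
and it vanishes otherwise. Let $f_n(s_1,\dots,s_m)=\det[G(n\tau+s_j,p_i)]$ for $0<s_1<\dots<s_m\le\tau$. Then $f_0=\det[e_0(s_j,p_i)]$. For $n\ge1$ each solution satisfies
\[
z(n\tau+s)=e_n(s,0)\,z(n\tau)+\int_0^\tau e_n(s,u)\,b(n\tau+u)\,z((n-1)\tau+u)\,du\,.
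\]
We apply the Cauchy--Binet formula, the measure being the sum of Lebesgue measure and the unit mass at $u=0$. It expresses $f_n$ as a sum of two integrals over interlacing tuples. In the first, all $u_i>0$ and $f_{n-1}(u_1,\dots,u_m)$ appears; this is the case $\eps_n=0$. In the second, $u_1=0$ carries no factor $b$, and $(-1)^{m-1}f_{n-1}(u_2,\dots,u_m,\tau)$ appears; this is the case $\eps_n=1$. The interlacing condition says that $\eta_n$ is the indicator function of the union of the intervals from $u_j$ to $s_j$. Iteration gives the result.
\end{proof}

In particular, under (P) all weights are positive when $m$ is odd.

\begin{lema}\label{lem:bounds}
For all $m\ge1$,
\begin{equation}\label{upper}
\Lambda_m(\tau)\le A\tau+m\ln(eA\tau/m)+\ln(1+m/\tau)\,.
\end{equation}
If $m\le\rho_0\tau$, then $\Lambda_m(\tau)\ge-C_0m$ and $\tau\lambda_m(\tau)\ge-C$, for constants $C_0$ and $C$.
\end{lema}
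\begin{proof}
The weights are at most $A^{Nm}e^{A\tau(N+1)}$ in absolute value. Each layer contributes to the volume a factor of at most
\[
\frac{\tau^m}{m!}+\frac{\tau^{m-1}}{(m-1)!}\le\Bigl(1+\frac m\tau\Bigr)\Bigl(\frac{e\tau}{m}\Bigr)^m .
\]
This proves~\eqref{upper}.

Since $\Lambda_m/m$ is nonincreasing, it suffices to prove the lower bound for an odd $m\in[\rho_0\tau,\rho_0\tau+2]$. Divide $(0,\tau)$ into $2m-1$ equal intervals, whose length lies between $c$ and $1$. In each choose a subinterval of half that length contained in a single cell. Let $N$ be odd. For even $n$, put $\eps_n=0$ and place one point of $u^n$ in each odd-numbered subinterval. For odd $n$, put $\eps_n=1$ and place one point of $u^n$ in each even-numbered subinterval. Fix $p=u^0$ and $q=u^{N+1}$ in this way. All the remaining choices are configurations, and their total volume is at least $e^{-CNm}$. Under (P) this gives $Z(p,q)\ge e^{-CNm}$.

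Under (S), these configurations have the same number of jumps in each cell, and this number is at most $C$. The coefficient of the corresponding monomial in $Z(p,q)$ is the integral of a positive function, and is at least $e^{-CNm}$. We extract it with Lemma~\ref{lem:one}, one variable at a time, treating the layers in increasing order. Once the exponents in layer $n-1$ have been fixed, the degree in each variable of layer $n$ is at most $C$ by~\eqref{cons1}. Hence $\E\ln|Z(p,q)|\ge-CNm-CN\tau$, and the bound for $\Lambda_m$ follows.

Finally, let $M=\lceil\rho_0\tau\rceil$. By concavity $\tau\lambda_m\ge(\Lambda_{2M}-\Lambda_M)/M$, which is at least $-C$ by the bounds just proved, used with a larger $\rho_0$.
\end{proof}

\section{Decoupling and gluing}\label{sec-cuts}
A \emph{set of cuts} is a subset $\cC$ of $\{0,1,\dots,\tau-1\}$ containing $0$. It divides $(0,\tau)$ into $\#\cC$ intervals, called \emph{segments}. The \emph{pattern} of a configuration is the array
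\[
\sigma=(\eta_n(j))_{0\le n\le N,\;j\in\cC}\,.
\]
It determines the seam, since $\eta_n(0)=\eps_n$. Let $Z^\sigma$ be the integral of the weight over the configurations with pattern $\sigma$. For an array $\kappa$ of positive numbers with the same indices, put
\[
Z[\kappa]=\sum_\sigma\kappa^\sigma Z^\sigma\,,\qquad \kappa^\sigma=\prod_{n,j}\kappa_{n,j}^{\,\sigma_{n,j}}\,.
\]
Thus $Z=Z[1]$. We first show that a small change of $\kappa$ can be absorbed in the law of~$b$.

\begin{lema}\label{lem:gauge}
Assume \textup{(S)}, let $\tau$ be large and put $h=\tau^{-7}$. If $\kappa$ is nonrandom and its entries belong to $[1-h,1+h]$, then
\[
\E\ln\n{Z[\kappa]}\le\E\ln\n{Z}+2N\,.
\]
\end{lema}
\begin{proof}
Let $g(t)$ be the product of the $\kappa_{n,j}$ with $n\tau+j\le t$, and let $\widetilde Z$ be the minor computed with $\widetilde b(t)=b(t)\,g(t-\tau)/g(t)$ in place of $b$. Along a path, the product of the ratios $g(t')/g(t)$ over all waiting intervals and all jumps from $t$ to $t'$ telescopes. The waiting intervals of all the paths contribute $\kappa^\sigma$. Therefore
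\[
Z[\kappa](p,q)=\widetilde Z(p,q)\prod_{i=1}^m\frac{g(N\tau+q_i)}{g(p_i)}\,.
\]
The last product is at most $e^{hm\tau(N+1)}\le e^N$. Moreover, $\widetilde b=t_j\beta_j$ on the $j$th cell, where $t_j$ is nonrandom and $|t_j-1|\le C\tau h$.

We replace $\beta_j$ by $t_j\beta_j$ one variable at a time. Let $f$ and $f_j$ be their densities. Since $f$ is log-concave with bounded support, it has bounded variation, and $\n{f_j-f}_{L_1}\le C\tau h$. With the other variables fixed, the minor is a polynomial $P$ of degree at most $m$ in the $j$th one. Let $M$ be the logarithm of the largest norm of its coefficients. By Lemma~\ref{lem:one} and the Cauchy--Schwarz inequality,
\[
\Bigl|\int(\ln\n{P}-M)(f_j-f)\Bigr|\le\Bigl(\int(\ln\n{P}-M)^2(f_j+f)\Bigr)^{1/2}\n{f_j-f}_{L_1}^{1/2}\le Cm\sqrt{\tau h}\,.
\]
There are $N\tau$ variables, so the total change in the expectation is at most $CN\tau m\sqrt{\tau h}\le N$.
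\end{proof}

As a consequence, cancellation between different patterns has only a small effect.

\begin{prop}\label{prop:dec}
Let $\tau$ be large and $m$ odd. For every set of cuts,
\[
\E\ln\max_\sigma\n{Z^\sigma}\le\E\ln\n{Z}+CN\,\#\cC\,\ln\tau\,.
\]
Under \textup{(P)} there holds $\n{Z^\sigma}\le\n{Z}$ for each $\sigma$.
\end{prop}
\begin{proof}
Under (P) all weights are positive. Under (S), let the entries of $\kappa$ be independent, uniformly distributed on $[1-h,1+h]$, and independent of $b$. The polynomial $Z[\kappa]$ has degree at most one in each entry. For fixed $b$ and any $\sigma$, we extract the coefficient $Z^\sigma$ by $(N+1)\#\cC$ applications of Lemma~\ref{lem:one}. This gives
\[
\E_\kappa\ln\n{Z[\kappa]}\ge\ln\max_\sigma\n{Z^\sigma}-CN\,\#\cC\,\ln\tau\,.
\]
Now take the expectation in $b$ and use Lemma~\ref{lem:gauge}.
\end{proof}

Next we place $k$ systems with delay $\tau$ inside one system with delay
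\begin{equation}\label{T}
T=k(\tau+1)-1+r\,,\qquad r\ge0\,.
\end{equation}
The minor of order $km$ for the delay $T$, with the same $N$, is denoted by $Z_T$. For a seam $\eps$, let $J(\eps)$ be the product of the factorials of the lengths of the maximal runs of ones in $\eps$.

\begin{lema}\label{lem:glue}
Fix a set of cuts $\cC$ for the delay $\tau$ and a seam $\eps$. There are copies in law $Z_1,\dots,Z_k$ of $Z$, a set of at most $k(\#\cC+1)$ cuts for the delay $T$, and a random variable $R>0$ with
\[
\E\ln R\ge-k\bigl(C|\eps|+\ln J(\eps)\bigr)-Ar|\eps|\,,
\]
which have the following property. Any patterns $\sigma_1,\dots,\sigma_k$ with seam $\eps$ determine a pattern $\sigma$ for the delay $T$, with the same seam, such that
\[
\n{Z_T^\sigma}\ge R\,\prod_{i=1}^k\n{Z_i^{\sigma_i}}\,.
\]
\end{lema}
\begin{proof}
Divide $(0,T)$ into $k$ strips of length $\tau$, separated by $k-1$ corridors of length one and followed by a remainder of length $r$. The coefficients in the $i$th strip of the layers $0,\dots,N$ have the same joint law as those defining $Z$. Let $Z_i$ and $Z_i^{\sigma_i}$ be computed with them. The cuts are the translates of $\cC$ to the strips and those right endpoints of strips that are less than $T$. We let $\sigma$ agree with $\sigma_i$ on the $i$th strip, and give it the value $\eps_{n+1}$ in layer $n$ at the right endpoint of every strip.

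Take for the initial and final sets unions of arbitrary $m$-point subsets of the strips. Once the pattern is fixed, the conditions of Definition~\ref{def:conf} and the weight factorize over the strips, the corridors and the remainder. Up to sign, the $i$th strip contributes an arbitrary value of $Z_i^{\sigma_i}$.

In a corridor, $\eta_n$ equals $\eps_{n+1}$ on the left and $\eps_n$ on the right. By~\eqref{cons1} there are exactly $\eps_n$ jumps into layer $n$. The only constraint on their positions is that the jump into layer $n+1$ lies to the left of the jump into layer $n$ when $\eps_n=\eps_{n+1}=1$. The volume is thus $1/J(\eps)$, and at most $2|\eps|$ layers are occupied. The product of the $|\eps|$ factors $b$ is at least $A^{-|\eps|}$ under (P). Under (S) it is a product of $|\eps|$ variables $\beta_j$, and $\E\ln|\beta_j|>-\infty$.

In the remainder there are no jumps, by~\eqref{cons1}, and $|\eps|$ layers are occupied. Its contribution is at least $e^{-Ar|\eps|}$. We take for $R$ the absolute value of the product of the contributions of the corridors and the remainder.
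\end{proof}

\section{Existence of the limit spectrum}\label{sec-limit}
Lemma~\ref{lem:glue} requires the same seam in all the strips, whereas the best seam depends on the coefficients. We now show that a nonrandom seam is almost as good.

\begin{defi}
The pair $(\tau,m)$ is \emph{admissible} if $m$ is odd, $m\le\rho_0\tau$, and either $\tau/m\le\sqrt{\ln\tau}$, or $a\le0$ almost surely and $\ln(\tau/m)\le\sqrt{\ln\tau}$.
\end{defi}
The second alternative is needed only in Section~\ref{sec-top}. In either case $m\ge\tau^{0.95}$ when $\tau$ is large. In the rest of this section $\cC$ is the set of multiples of $\lceil\sqrt\tau\,\rceil$ in $[0,\tau)$. There are $K\le2\sqrt\tau$ segments, each of length at most $2\sqrt\tau$. Let $W_\eps$ be the maximum of $\n{Z^\sigma}$ over the patterns with seam $\eps$.

\begin{prop}\label{prop:select}
Let $\tau$ be large and $(\tau,m)$ admissible. For each large $N$ there is a nonrandom seam $\eps$ such that $\ln J(\eps)\le N\tau^{0.1}$ and
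\[
\E\ln W_\eps\ge\E\ln\n{Z}-CNm\,(\ln\tau)^{-1/4}\,.
\]
\end{prop}
\begin{proof}
Put $w=\lceil\tau^{0.6}\rceil$. The \emph{class} of a configuration consists of its seam and of the numbers $D_n(I)$, for all segments $I$ and all multiples $n$ of $w$ in $[0,N]$. For large $\tau$ and $N$ the number of classes is at most
\[
2^N(m+1)^{K(N/w+1)}\le e^N\,.
\]
Let $Z_\chi$ be the integral of the weight over the class $\chi$. We discard the classes for which it vanishes identically. By~\eqref{cons1}, the class is determined by the pattern and the numbers $D_0(I)$. Hence, if $\chi$ has seam $\eps$,
\begin{equation}\label{classW}
\n{Z_\chi}\le2^{K(N+1)}\,W_\eps\,.
\end{equation}
For $0\le n\le N$ put $d_{n,I}=D_{n'}(I)+w$, where $n'$ is the largest multiple of $w$ not exceeding $n$. This number depends only on $\chi$, and~\eqref{cons1} gives
\[
d_{n,I}-2w\le D_n(I)\le d_{n,I}\le 2m\,.
\]
Call $(n,I)$ \emph{heavy} if $n\ge1$ and $d_{n,I}>\tau^{0.7}$. Let $H$ be the sum of the $d_{n,I}$ over the heavy pairs. We need two deterministic bounds for $Z_\chi$.
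\par\smallskip
First, a heavy pair contains at least $d_{n,I}/2$ jumps. Thus the heavy segments of a layer have total length at most $Cm\tau^{-0.2}\le C\tau^{0.8}$, and there are at least $H/2$ jumps in heavy pairs altogether. Multiply Lebesgue measure on the heavy segments by $\tau^{0.1}$. Each layer then has total mass at most $2\tau$. Consequently the volume of the class is at most
\[
\tau^{-H/20}\,\bigl((1+m/\tau)(2e\tau/m)^m\bigr)^N .
\]
The weights are bounded by $A^{Nm}e^{A\tau(N+1)}$, and by $A^{Nm}$ if $a\le0$. By admissibility,
\begin{equation}\label{heavy}
\n{Z_\chi}\le\tau^{-H/20}\exp\bigl(CNm\sqrt{\ln\tau}\,\bigr)\,.
\end{equation}
Second, if $\eps_n=\eps_{n+1}=1$, then the $i$th point of $u^{n+1}$ lies to the left of the $i$th point of $u^n$ for $i=1,\dots,m-1$. A run of ones of length $j$ therefore contributes at most $(\tau^j/j!)^{m-1}$ to the volume. Any other layer contributes at most $e^\tau$. Hence
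\begin{equation}\label{jam}
\n{Z_\chi}\le\bigl(\tau^N/J(\eps)\bigr)^{m-1}e^{CN\tau}\,.
\end{equation}

Let $C_0$ be the constant of Lemma~\ref{lem:bounds}. Call $\chi$ \emph{relevant} if the right-hand sides of both~\eqref{heavy} and~\eqref{jam} exceed $e^{-(C_0+1)Nm}$. For a relevant class,
\[
H\le\frac{CNm}{\sqrt{\ln\tau}}\,,\qquad \ln J(\eps)\le N\ln\tau+\frac{CN\tau}{m-1}\le N\tau^{0.1}\,.
\]
Since $\sum_Id_{n,I}\le m+Kw\le C\tau^{1.1}$, we obtain for large $N$
\[
\sum_{n,I}d_{n,I}^2\le CN\tau^{1.8}+2mH\le\frac{CNm^2}{\sqrt{\ln\tau}}\,.
\]

Group the coefficients into independent blocks, one for each pair $(n,I)$. Under (S), $Z_\chi$ has degree at most $d_{n,I}$ in the block $(n,I)$. Under (P) the weights are positive, and a change of that block changes $\ln\n{Z_\chi}$ by at most $C(d_{n,I}+\sqrt\tau)\le Cd_{n,I}$. By Lemma~\ref{lem:conc} or the bounded differences inequality, $\ln\n{Z_\chi}$ is $CNm^2/\sqrt{\ln\tau}$-concentrated for every relevant $\chi$. Since $\n{Z}\le e^N\max_\chi\n{Z_\chi}$, inequality~\eqref{max} yields
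\[
\E\ln\n{Z}\le\max\Bigl(-(C_0+1)Nm,\;\max_{\chi\text{ relevant}}\E\ln\n{Z_\chi}\Bigr)+CNm\,(\ln\tau)^{-1/4}\,.
\]
For large $N$ the left-hand side exceeds $-(C_0+1/2)Nm$. So for large $\tau$ the outer maximum is attained by a relevant class. Its seam has the required properties, by~\eqref{classW}.
\end{proof}

We can now compare different delays.

\begin{prop}\label{prop:super}
Let $\tau$ be large and $(\tau,m)$ admissible. For every integer $T\ge\tau^2$ there is an integer $M$ such that
\[
\Bigl(1-\frac C\tau\Bigr)\frac m\tau\le\frac MT\le\frac m\tau
\qquad\text{and}\qquad
\frac{\Lambda_M(T)}{M}\ge\frac{\Lambda_m(\tau)}{m}-\frac{C}{(\ln\tau)^{1/4}}\,.
\]
\end{prop}
\begin{proof}
Assume first that $\tau^2\le T\le\tau^4$. Write $T$ as in~\eqref{T} with $k$ odd and $r<2\tau+2$, and put $M=km$. Then $M$ is odd, $r\le Ck$, and the bounds for $M/T$ hold. Take the seam $\eps$ of Proposition~\ref{prop:select}, and apply Lemma~\ref{lem:glue} with the best pattern for each strip. This gives
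\[
\E\ln\max_\sigma\n{Z_T^\sigma}\ge k\,\E\ln W_\eps-CkN\tau^{0.1}\,.
\]
By Proposition~\ref{prop:dec}, applied to the delay $T$, the left-hand side is at most $\E\ln\n{Z_T}+CkN\sqrt\tau\,\ln\tau$. Now use Proposition~\ref{prop:select}, divide by $NM$ and let $N\to\infty$. Since $m\ge\tau^{0.95}$, the desired inequality follows. Notice that $(T,M)$ is again admissible.

For general $T$, put $\tau_0=\tau$ and $\tau_{j+1}=\tau_j^2$ for as long as $T>\tau_j^4$, and then pass to $T$ in one last step. Each step is covered by the case already treated. The accumulated errors are controlled by $\sum_j1/\tau_j\le C/\tau$ and $\sum_j(\ln\tau_j)^{-1/4}\le C(\ln\tau)^{-1/4}$.
\end{proof}

The next theorem is the main result of the paper.

\begin{teor}\label{thm:bulk}
Under assumption \textup{(P)} or \textup{(S)}, there is a concave function $\Phi\colon(0,\infty)\to\R$ with the following properties, the limits being taken as $\tau\to\infty$ through the integers.
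\begin{itemize}
\item[(1)] Uniformly for $\rho$ in compact subsets of $(0,\infty)$,
\[
\lim_{\tau\to\infty}\sum_{k\le\rho\tau}\lambda_k(\tau)=\Phi(\rho)\,.
\]
\item[(2)] If $k(\tau)/\tau\to\rho>0$ and $\Phi$ is differentiable at $\rho$, then
\[
\lim_{\tau\to\infty}\tau\,\lambda_{k(\tau)}(\tau)=\Phi'(\rho)\,.
\]
\item[(3)] $\Phi(\rho)\le A+\rho\ln(eA/\rho)$. In particular $\Phi(\rho)/\rho\to-\infty$ as $\rho\to\infty$.
\end{itemize}
\end{teor}
\begin{proof}
Let $\Phi_\tau$ be the piecewise linear function with $\Phi_\tau(m/\tau)=\Lambda_m(\tau)/\tau$ for $m\ge0$. These functions are concave and, by Lemma~\ref{lem:bounds}, locally uniformly bounded. Hence they are uniformly Lipschitz on compact subsets of $(0,\infty)$.

Fix $\rho>0$, choose $\rho_0>\rho$, and let $m$ be an odd integer with $|m-\rho\tau|\le1$. For large $\tau$ the pair $(\tau,m)$ is admissible. Proposition~\ref{prop:super} and the Lipschitz bound give
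\[
\liminf_{T\to\infty}\Phi_T(\rho)\ge\Phi_\tau(\rho)-C(\rho)\,(\ln\tau)^{-1/4}\,.
\]
Taking the upper limit in $\tau$ shows that $\Phi_\tau(\rho)$ converges. The convergence is locally uniform and the limit is concave, which proves (1). The slope of $\Phi_\tau$ between $(k-1)/\tau$ and $k/\tau$ is $\tau\lambda_k(\tau)$, so (2) is the usual convergence of derivatives of concave functions. Finally, (3) follows from~\eqref{upper}.
\end{proof}

\section{The principal Lyapunov exponent}\label{sec-top}
Theorem~\ref{thm:bulk} gives no upper bound for an individual exponent near the top of the spectrum. We first determine the behavior of these exponents at order one. Write $\bar a^+=\max(\bar a,0)$.

\begin{prop}\label{prop:strong}
As $\tau\to\infty$, $\lambda_1(\tau)\to\bar a^+$ and $\lambda_2(\tau)\to0$. Moreover, $\Phi(0^+)=\bar a^+$.
\end{prop}
\begin{proof}
For $m=1$, $\cC=\{0\}$ and $\eps=(1,\dots,1)$ we have $Z^\sigma(p,q)=\exp\int_p^{N\tau+q}a$. Proposition~\ref{prop:dec} gives $\Lambda_1(\tau)\ge\tau\bar a-C\ln\tau$. Together with Lemma~\ref{lem:bounds}, this yields
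\[
\Lambda_m(\tau)\ge\tau\bar a^+-C\ln\tau-Cm\,,\qquad1\le m\le\tau\,.
\]

For an upper bound, recall that $\eta_n$ is the indicator function of a union of $m$ intervals. Divide each layer into blocks of integer length $L$ and one shorter block. The function $\eta_n$ is constant on all but $2m$ of them. The positive part of the integral of $a$ over a block of length $L$ has expectation at most $\bar a^+L+A\sqrt L$. Arguing as for~\eqref{upper}, we obtain
\[
\Lambda_m(\tau)\le\tau\bar a^++\frac{A\tau}{\sqrt L}+(2m+1)AL+m\ln\frac{eA\tau}{m}+\ln2\,,\qquad1\le m\le\tau\,.
\]
Divide by $\tau$, let $\tau\to\infty$ and $m/\tau\to0$, and then let $L\to\infty$. The two bounds show that $\Lambda_1/\tau$, $\Lambda_2/\tau$ and $\Phi(\rho)$, the last as $\rho\to0$, all tend to $\bar a^+$.
\end{proof}

From now on in this section $\bar a<0$. For $m=1$, a path that enters a layer at position $0$ and makes $\ell\ge0$ jumps before reaching position $\tau$ occupies $\ell+1$ layers. The total weight of such paths is distributed as
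\[
Y_\ell=\int_{0<u_1<\dots<u_\ell<\tau}\;\prod_{n=1}^\ell b(n\tau+u_n)\;\exp\Bigl(\sum_{n=0}^\ell\int_{u_n}^{u_{n+1}}a(n\tau+s)\,ds\Bigr)\,du\,,
\]
where $u_0=0$ and $u_{\ell+1}=\tau$. Put $y_\ell=\E\ln|Y_\ell|$.

\begin{lema}\label{lem:renew}
Assume $\bar a<0$. Then $\limsup_{\tau\to\infty}\Lambda_1(\tau)<\infty$. Moreover, for $x\in\R$ and $\delta\in(0,1)$ there are $c_1>0$ and $\tau_1$ with the following property: if $\tau\ge\tau_1$ and $\Lambda_1(\tau)>x$, then $y_\ell\ge(x-\delta)(\ell+1)$ for some $\ell\ge c_1\tau$.
\end{lema}
\begin{proof}
We begin with two properties of $Y_\ell$. First, $\ln|Y_\ell|$ is $C(\ell+\tau)$-concentrated. Under (S) this follows from Lemma~\ref{lem:conc}, since $Y_\ell$ is linear in the variables of each of the layers $1,\dots,\ell$. Under (P), label by $(n,j)$ the cell at position $j$ of layer $n$. A path visits exactly one cell on each of the $\ell+\tau$ diagonals $n+j=\mathrm{const}$, so the bounded differences inequality applies with the diagonals as blocks.

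Second,
\begin{equation}\label{ybound}
y_\ell\le C(\ell+1)-c\tau\,.
\end{equation}
To see this, choose $t\in(0,1]$ such that $\E\exp(t\int_0^1a)=e^{-c'}$ with $c'>0$. Split $Y_\ell$ into at most $\binom{\ell+\tau}{\ell}$ parts, according to the cells containing the jumps. In each part all the paths wait through the same $\tau-\ell$ or more whole cells, and the rest of the weight is at most $(Ae^A)^\ell$. Thus
\[
\E|Y_\ell|^t\le\binom{\ell+\tau}{\ell}C^\ell e^{-c'\tau}\le C^\ell e^{-c'\tau/2}\,,
\]
where the last constant has been enlarged. Jensen's inequality gives~\eqref{ybound}.

Suppose now that $y_\ell<(x-\delta)(\ell+1)$ for all $\ell$. A convex combination of this inequality and~\eqref{ybound} gives $y_\ell-x(\ell+1)\le-c_2(\ell+\tau)$, with $c_2>0$ independent of $\tau$. By concentration, for a small $t\in(0,1)$ independent of $\tau$,
\[
S:=\sum_{\ell\ge0}e^{-tx(\ell+1)}\,\E|Y_\ell|^t\le\sum_{\ell\ge0}e^{-tc_2(\ell+\tau)/2}<1
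\]
when $\tau$ is large. For $m=1$, the contribution of a given seam to $Z(p,q)$ is a product of independent copies of variables $Y_\ell$ and of at most two end pieces. An end piece with $\ell$ jumps is bounded by $e^{A\tau}(A\tau)^\ell/\ell!\le C(\tau,x)\,e^{(x-1)\ell}$, uniformly in $p$ and $q$. Summing over the seams, we obtain
\[
\E\bigl(e^{-xN}\n{Z}\bigr)^t\le C(\tau,x,t)\sum_{r\ge0}S^r<\infty
\]
uniformly in $N$. Hence $\Lambda_1(\tau)\le x$.

Consequently, if $\tau$ is large and $\Lambda_1(\tau)>x$, then $y_\ell\ge(x-\delta)(\ell+1)$ for some $\ell$. By~\eqref{ybound} this forces $x-\delta\le C$ and $\ell\ge c_1\tau$, which proves both assertions.
\end{proof}

\begin{teor}\label{thm:edge}
Assume \textup{(P)} or \textup{(S)}, and let $\bar a<0$. Then
\[
\gamma_0:=\lim_{\rho\to0^+}\Phi(\rho)/\rho=\Phi'(0^+)
\]
is finite, and $\tau\lambda_{k(\tau)}(\tau)\to\gamma_0$ whenever $k(\tau)\ge1$ and $k(\tau)/\tau\to0$. In particular,
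\[
\lim_{\tau\to\infty}\tau\lambda_1(\tau)=\gamma_0\,.
\]
\end{teor}
\begin{proof}
Since $\Phi$ is concave and $\Phi(0^+)=0$, we have $\gamma_0=\sup_\rho\Phi(\rho)/\rho$. By Theorem~\ref{thm:bulk}(2) and the ordering of the exponents, $\liminf\tau\lambda_{k(\tau)}(\tau)\ge\gamma_0$. In particular $\gamma_0<\infty$, by Lemma~\ref{lem:renew}. It remains to prove that $\limsup\Lambda_1(\tau)\le\gamma_0$.

Let $x<\limsup\Lambda_1(\tau)$ and $0<\delta<1/4$. In the rest of the proof the constants may depend on $x$ and $\delta$. Choose a large $\tau$ with $\Lambda_1(\tau)>x$, and take $\ell$ from Lemma~\ref{lem:renew}. Let $N$ be a multiple of $\ell+1$, and let $\eps_n=1$ exactly when $\ell+1$ divides $n$. Then $J(\eps)=1$ and $|\eps|\le CN/\tau$.

For $m=1$ and $\cC=\{0\}$, a pattern is just a seam. Letting $p,q\to0$, we see that $\n{Z^\eps}$ is at least the absolute value of a product of $N/(\ell+1)$ copies of $Y_\ell$. For $T$ as in~\eqref{T}, Lemma~\ref{lem:glue} now provides a nonrandom pattern $\sigma$, on at most $2k$ cuts, such that
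\begin{equation}\label{edge1}
\E\ln\n{Z_T^\sigma}\ge kN\Bigl(x-\delta-\frac C\tau\Bigr)-\frac{CNr}{\tau}\,.
\end{equation}

Assume (P). For each large $T$ take $k$ odd and $r<2\tau+2$. Since $\n{Z_T^\sigma}\le\n{Z_T}$, we get $\Lambda_k(T)/k\ge x-2\delta$. Letting $T\to\infty$ gives $\Phi(\rho)/\rho\ge x-2\delta$ for $\rho=1/(\tau+1)$. Hence $\gamma_0\ge x-2\delta$.
\par\smallskip
Assume (S), so that $a<0$ is constant. Take $r=0$ and an odd $k$ with $|k-e^{\sqrt\tau}|\le1$. The error in Proposition~\ref{prop:dec} is now too large. We improve it by using the fact that paths seldom cross the cuts.

For a configuration of the system with delay $T$, let $\eps'$ be its seam and $\Theta=\sum_n\int_0^T\eta_n$ its total waiting time. Then $|\wt|\le A^{Nk}e^{a\Theta}$, and $\Theta\ge T(|\eps'|-k)$ by~\eqref{cons2}. In each layer, each of the $k$ paths either jumps after some waiting time or waits until position $T$. Integrating over these possibilities layer by layer, we find that the integral of $e^{a\Theta/2}$ is at most $(1+2/|a|)^{Nk}$. As $T\ge k\tau$, we can choose $\nu=C/\tau$ so that $|\eps|\le\nu N$ and, for large $N$, the configurations with $|\eps'|>\nu N$ have total absolute weight at most $e^{(x-2)kN}$. Let $h=T^{-7}$. If the entries of $\kappa$ lie in $[1-h,1+h]$, these configurations contribute at most $e^{(x-1)kN}$ to the norm of $Z_T[\kappa]$.

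Let $\mathcal S$ be the set of patterns with $|\eps'|\le\nu N$. It contains $\sigma$. By~\eqref{cons2}, each of its elements has at most $d$ entries equal to one, for an integer $d\le CkN/\tau$. For $\zeta>0$, let $\kappa(\zeta)$ equal $\zeta$ where $\sigma=1$ and $\zeta^{-1}$ where $\sigma=0$. Put
\[
Q(\zeta)=\zeta^d\sum_{\sigma'\in\mathcal S}\kappa(\zeta)^{\sigma'}Z_T^{\sigma'}\,.
\]
This is a polynomial of degree at most $D=d+|\sigma|\le2d$, where $|\sigma|$ is the number of ones in $\sigma$. The coefficient of $\zeta^D$ is exactly $Z_T^\sigma$. Lagrange interpolation at the points $\zeta_i=1+ih/D$, $0\le i\le D$, bounds its norm by $(2e/h)^D\max_i\n{Q(\zeta_i)}$. Therefore
\[
\n{Z_T^\sigma}\le(C/h)^{2d}\max\Bigl(e^{(x-1)kN},\;\max_i\n{Z_T[\kappa(\zeta_i)]}\Bigr)\,.
\]
By Lemma~\ref{lem:conc}, with the layers as blocks, each $\ln\n{Z_T[\kappa(\zeta_i)]}$ is $CNk^2$-concentrated. By Lemma~\ref{lem:gauge} its expectation is at most $\E\ln\n{Z_T}+2N$. Furthermore, $2d\ln(C/h)\le CkN/\sqrt\tau$. We take logarithms and expectations, use~\eqref{max} and~\eqref{edge1}, divide by $kN$ and let $N\to\infty$. The result is
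\[
x-\delta-\frac{C}{\sqrt\tau}\le\max\Bigl(x-1,\;\frac{\Lambda_k(T)+2}{k}\Bigr)\,.
\]
Thus $\Lambda_k(T)/k\ge x-2\delta$ if $\tau$ was chosen large enough.

The pair $(T,k)$ is admissible, since $a<0$ and $\ln(T/k)\le\ln(\tau+1)\le\sqrt{\ln T}$. By Proposition~\ref{prop:super}, for every large delay $T'$ there is an $M\ge T'/(2\tau)$ with $\Lambda_M(T')/M\ge x-3\delta$. Since $\Lambda_M/M$ is nonincreasing in $M$, it follows that $\Phi(\rho)/\rho\ge x-3\delta$ for $\rho=1/(3\tau)$.

In both cases $\gamma_0\ge x-3\delta$. As $x$ and $\delta$ were arbitrary, the proof is complete.
\end{proof}

\section{Stability, entropy and dimension}\label{sec-appl}
We finish by applying the previous results to the family
\begin{equation}\label{family}
z'(t)=a(t)\,z(t)+\mu\,b(t)\,z(t-\tau)\,,\qquad\mu>0\,,
\end{equation}
whose members satisfy (P) or (S) together with~\eqref{eq}. Let $\Phi$ be the function of Theorem~\ref{thm:bulk} for $\mu=1$, and put $\Phi^\mu(\rho)=\Phi(\rho)+\rho\ln\mu$. Denote by $\mathfrak h(\tau)$ the sum of the positive Lyapunov exponents of~\eqref{family}. Denote by $\mathfrak d(\tau)$ its Lyapunov (Kaplan--Yorke) dimension, that is, the largest zero of the piecewise linear interpolation of $m\mapsto\Lambda_m(\tau)$.

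\begin{teor}\label{thm:appl}
Assume \textup{(P)} or \textup{(S)}. Then, as $\tau\to\infty$ through the integers:
\begin{itemize}
\item[(1)] The limit function of Theorem~\textup{\ref{thm:bulk}} for~\eqref{family} is $\Phi^\mu$.
\item[(2)] $\mathfrak h(\tau)\to\sup_\rho\Phi^\mu(\rho)\in[0,\infty)$.
\item[(3)] If this supremum is positive, then $\mathfrak d(\tau)/\tau$ converges to the unique positive zero of $\Phi^\mu$.
\item[(4)] Let $\bar a<0$ and $\mu_*=e^{-\gamma_0}$. If $\mu<\mu_*$, then~\eqref{family} is almost surely exponentially stable for every sufficiently large $\tau$. If $\mu>\mu_*$, then the limits in \textup{(2)} and \textup{(3)} are positive, and the number of positive exponents lies between two positive multiples of $\tau$ for large $\tau$.
\end{itemize}
\end{teor}
\begin{proof}
(1) Take $m$ odd and $\cC=\{0\}$. By Proposition~\ref{prop:dec} and the triangle inequality, $\E\ln\n{Z}$ and $\E\ln\max_\eps\n{Z^\eps}$ differ by at most $CN\ln\tau$. Replacing $b$ by $\mu b$ multiplies $Z^\eps$ by $\mu^{Nm-|\eps|}$. Hence it changes $\Lambda_m(\tau)$ by $m\ln\mu+O(\ln\tau)$.

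(2) We have $\mathfrak h(\tau)=\max_m\Lambda_m(\tau)/\tau$. By~\eqref{upper} only values $m\le\rho_0\tau$ matter, for a suitable $\rho_0$. If $m\le\delta\tau$, then $\Lambda_m(\tau)\le\Lambda_{\lceil\delta\tau\rceil}(\tau)+C\lceil\delta\tau\rceil$ by Lemma~\ref{lem:bounds}. The claim follows from the uniform convergence on $[\delta,\rho_0]$ by letting $\delta\to0$. The supremum is nonnegative because $\Phi^\mu(0^+)=\bar a^+$.

(3) The function $\Phi^\mu$ is concave, is nonnegative at $0^+$, takes a positive value and tends to $-\infty$. So it has a unique positive zero, at which it changes sign. The claim follows from Theorem~\ref{thm:bulk}(1).

(4) By (1) and Theorem~\ref{thm:edge}, $\tau\lambda_1(\tau)\to\gamma_0+\ln\mu$, which is negative for $\mu<\mu_*$. If $\mu>\mu_*$, the derivative of $\Phi^\mu$ is positive near $0$ and negative for large $\rho$. It remains to apply (2), (3) and Theorem~\ref{thm:bulk}(2).
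\end{proof}

\begin{nota}
For constant coefficients, the characteristic equation gives
\[
\Phi'(\rho)=\ln|b|-\tfrac12\ln(a^2+\pi^2\rho^2)\,,
\]
which is the asymptotic continuous spectrum of~\cite{LWY}. Thus $\mu_*=|a/b|$ when $a<0$. Theorems~\ref{thm:bulk} and~\ref{thm:edge} provide the counterparts of this curve and of this threshold for random coefficients, although not in closed form. Proposition~\ref{prop:strong} and Theorem~\ref{thm:edge} establish for~\eqref{eq} the distinction between the strong and the weak regimes made in~\cite{Hei}.
\end{nota}

\begin{nota}
The coefficients considered here are prescribed and independent from cell to cell. The scaling laws observed in~\cite{Far} concern coefficients generated by a chaotic solution of a nonlinear equation, and in that setting they are not proved by the present results.
\end{nota}

\end{document}
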